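\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ext}{\mathcal E}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\oG}{{\overline G}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Chernoff approximation in arbitrary open sets]{Chernoff approximation of killed Feller semigroups in arbitrary open sets: an exact criterion and optimal cut-offs}
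\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Feller semigroup, a family $(F(t))_{t\ge0}$ which is Chernoff equivalent to it, and an open set $G$ are considered. The semigroup of the process killed outside $G$ is approximated by the products $[\phi_{t/n}F(t/n)]^n$, where $\phi_t$ are cut-off functions. For suitable cut-offs, these products are shown to converge uniformly whenever the killed semigroup is Feller. This removes the smooth core and the extension operator assumed in a theorem of Butko. The sets for which the cut-offs can be chosen independently of $F$ are characterized: the process, started on the boundary, must be unable to enter $G$ before leaving $\overline G$. In this case all cut-offs work. For isotropic stable processes of every index and dimension, a necessary and sufficient condition is found for a width of the cut-off layer to serve all regular open sets. Feynman formulae, converging uniformly up to the boundary, are deduced for jump diffusions, for the fractional Laplacian (with the exact rate), and for the related time-fractional equations.
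\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The transition semigroup $(T_t)_{t\ge0}$ of a Markov process solves the evolution equation $\frac{\partial f}{\partial t}=Lf$, but it is rarely available in closed form. The Chernoff theorem \cite{Chernoff} recovers it as $T_t=\lim_n[F(t/n)]^n$ from any stable family of operators with $F(0)=\Id$ and $F'(0)=L$ on a core. For integral operators $F(t)$ one gets a limit of iterated integrals, known as a \emph{Feynman formula}; see the survey \cite{Survey}. To impose zero Dirichlet data outside an open set $G$ means to kill the process when it leaves $G$. It is natural to expect that the resulting semigroup $(T^o_t)_{t\ge0}$ is obtained by cutting $F(t)$ off outside $G$ at every step.

For diffusions in smooth domains, such a formula is due to Butko, Grothaus and Smolyanov \cite{BGS} and to Baur, Conrad and Grothaus \cite{BCG}. The closest predecessor of the present paper is Butko's theorem \cite[Thm.~3.1]{Butko} on doubly Feller processes in bounded regular domains of $\Rd$. It states that $[\phi_{t/n}F(t/n)\Ext]^n\to T^o_t$ strongly on $C_0(G)$. There, $\phi_t$ is a smooth cut-off which equals one in $G$ except in a boundary layer of width $s(t)=o(t)$. The theorem rests on \cite[Assumption~3.1]{Butko}: the killed generator $L_o$ has a core $D_o\subset C_b^2(G)$, and a linear isometric extension operator $\Ext$ maps $D_o$ into the core on which $F'(0)=L$, with $L\Ext=L_o$ in $G$. This assumption is known to hold for elliptic operators with $C^{2,\alpha}$ coefficients in $C^{4,\alpha}$ domains. The non-local examples in \cite{Butko} forbid short jumps across the boundary. For the fractional Laplacian, the assumption fails even in a ball (Remark~\ref{rem:fails}).

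Related results are known in other settings. For symmetric semigroups, Kato's product formula \cite{Kato} gives convergence of $[1_GT_{t/n}]^n$ in $L^2$, although the limit need not be $T_t^o$. For Markov chains and monotone schemes, it is classical that convergence follows if the exit times from $G$ and $\oG$ agree, or if a strong comparison principle holds \cite{KD,BS}. Conditions of this type go back to Keldysh's work on stability of the Dirichlet problem \cite{Keldysh}; see \cite{KRS} for recent stability results for L\'evy operators. For diffusions in smooth domains, killing at the grid times has an error of order $n^{-1/2}$ \cite{Gobet}, which can be reduced by moving the boundary inwards \cite{BGK,GM}. Error bounds for Brownian motion with drift, time-changed by an inverse subordinator, are given in \cite{BCMT}. The generator $L_o$ is described in \cite{BLM,KM}.

In this paper we determine what remains of Butko's theorem when its assumption is dropped. Functions are extended by zero, the state space is locally compact, and neither the strong Feller property of $T_t$ nor positivity of $F(t)$ is assumed. Theorem~\ref{thm:main} shows that, for sufficiently wide cut-off layers, the formula holds as soon as $(T_t^o)_{t\ge0}$ is a strongly continuous semigroup on $C_0(G)$. This covers all processes and domains considered in \cite{Butko}. For positive $F(t)$, pointwise convergence holds in every open set.

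The proviso on the layers cannot be omitted. Theorem~\ref{thm:criterion} characterizes the sets $G$ for which one family of cut-offs serves all $F$, and shows that every family of cut-offs then does so. Sufficiency extends the classical results just mentioned to non-positive families and to the supremum norm. To our knowledge, necessity is new. For the isotropic $\alpha$-stable process with $F(t)=T_t$, Theorem~\ref{thm:width} identifies the widths $s(t)$ which serve all regular open sets. For $\alpha<d$ the condition is $\liminf_{t\to0}s(t)t^{-1/\alpha}>0$. In particular, the formula of \cite{Butko} with $s(t)=o(t)$ fails for Brownian motion in some regular domain, whatever extension operator is used.

The proofs of convergence do not differentiate the truncated family at zero. They use the fact that errors caused by a cut-off do not add up from step to step (Lemma~\ref{le:cut}), together with the familiar approximation of killing by large potentials (cf.\ \cite{AB}). Feynman formulae are derived in Section~\ref{sec:explicit}, and time-fractional equations are treated in Section~\ref{sec:frac}.

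\section{Notations and preliminaries}

\subsection{Chernoff theorem}
We need the following form of the Chernoff theorem. It is \cite[Ch.~1, Thm.~6.5]{EK}, applied to $e^{-wh}F(h)$.

\begin{theorem}\label{thm:Chernoff}
Let $X$ be a closed subspace of a Banach space $\widetilde X$. Let $(T_t)_{t\ge0}$ be a strongly continuous contraction semigroup on $X$ with generator $L$, and let $D$ be a core for $L$. Let $F(h)$, $h>0$, be linear operators on $\widetilde X$ such that $\|F(h)\|\le e^{wh}$ for some $w\ge0$ and $h^{-1}(F(h)\ffi-\ffi)\to L\ffi$ as $h\to0$ for each $\ffi\in D$. Then
\[
\lim_{h\to0}\ \max_{k:\,kh\le t^*}\|F(h)^k\ffi-T_{kh}\ffi\|=0\qquad\text{for all }\ffi\in X,\ t^*>0 .
\]
\end{theorem}

If these hypotheses hold with $\widetilde X=X$, and $F(0)=\Id$, the family $F=(F(t))_{t\ge0}$ is called \emph{Chernoff equivalent} to $(T_t)_{t\ge0}$.

\subsection{Killed Feller processes}
Let $Q$ be a locally compact separable metric space and $X:=C_0(Q)$. Functions are real-valued, and $\|\cdot\|$ is the supremum norm. Let $(T_t)_{t\ge0}$ be a Feller semigroup on $X$, i.e.\ a strongly continuous semigroup of positive contractions, with generator $L$. The associated process $(\xi_t)_{t\ge0}$ lives on the one-point compactification $Q\cup\{\dagger\}$, and all functions are set to zero at the cemetery $\dagger$. We work with the usual right-continuous filtration. The process is c\`adl\`ag, strong Markov and quasi-left-continuous; see, e.g., \cite[Ch.~4]{EK}.

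Let $G\subset Q$ be non-empty and open. We identify $Y:=C_0(G)$ with the space of those $\ffi\in X$ which vanish outside $G$. For an open or closed set $S\subset Q$, put $\tau_S:=\inf\{t\ge0:\xi_t\notin S\}$. Right-continuity of the paths gives
\begin{equation}\label{eq:exit}
\xi_{\tau_G}\notin G,\qquad \xi_{\tau_\oG}\notin G
\end{equation}
whenever these times are finite. The killed semigroup is
\[
T_t^o\ffi(x):=\E^x[\ffi(\xi_t);\,t<\tau_G],\qquad x\in Q .
\]
We call $G$ a \emph{Feller set} if $(T^o_t)_{t\ge0}$ is a strongly continuous semigroup on $Y$; its generator is then denoted by $L_o$. The set $G$ is \emph{regular} if $\inf\{t>0:\xi_t\notin G\}=0$ holds $\PP^z$-a.s.\ for each $z\in\partial G$. If the process is doubly Feller (Feller and strong Feller) on $\Rd$, then each bounded regular open set is a Feller set, see \cite{Chung} and \cite[Lemma~2.2]{BLM}.

\subsection{Cut-offs}
By the Riesz theorem, a bounded operator between spaces of the type $C_0$ is given by a signed kernel. We use this kernel to extend the operator, with the same norm, to bounded Borel functions.

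\begin{definition}
A \emph{family of cut-offs} is a family of Borel functions $\phi_t:Q\to[0,1]$, $t>0$, which vanish outside $G$ and are such that, for each compact $K\subset G$, one has $\phi_t=1$ on $K$ for all small $t$.
\end{definition}

Examples are $\phi_t=1_G$ and the cut-offs of \cite{Butko}. Given cut-offs and a family $F$ which is Chernoff equivalent to $(T_t)_{t\ge0}$, put
\[
F_o(0):=\Id,\qquad F_o(t)\ffi:=\phi_t\,F(t)\ffi,\quad t>0 .
\]
We study the formula
\begin{equation}\label{eq:C}
\lim_{n\to\infty}\ \sup_{t\le t^*}\big\|[F_o(t/n)]^n\ffi-T^o_t\ffi\big\|=0\qquad\text{for all }\ffi\in Y,\ t^*>0 .
\end{equation}
Since $\|[F_o(t/n)]^n\|\le e^{wt}$, it suffices to check \eqref{eq:C} on a dense subset of the cone of non-negative functions in $Y$.

\section{Chernoff approximation of killed semigroups in general open sets}

\subsection{General approach}

\begin{lemma}\label{le:cut}
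Let $P$ be a linear operator on the bounded Borel functions on a metric space, with $\|P\|\le M$, $M\ge1$. Let $\phi$ be a Borel function with values in $[0,1]$. Then
\[
\|(\phi P)^n\ffi-P^n\ffi\|\le M^n\max_{k\le n}\ \sup_{\{\phi<1\}}|P^k\ffi| ,
\]
where $\sup_\emptyset:=0$.
\end{lemma}

\begin{proof}
Let $b$ be the maximum on the right and $e_k:=(\phi P)^k\ffi-P^k\ffi$. Then $e_0=0$ and
\[
e_{k+1}=\phi\,Pe_k+(1-\phi)(-P^{k+1}\ffi).
\]
At each point this is a convex combination. Hence $\|e_{k+1}\|\le\max\{M\|e_k\|,b\}$ for $k<n$, and the claim follows by induction.
\end{proof}

The next property of $G$ will turn out to be the exact criterion.

\begin{definition}
The set $G$ is \emph{sealed} if
\[
\PP^z\big(\xi_t\in G\text{ for some }t<\tau_\oG\big)=0\qquad\text{for each }z\in\partial G .
\]
\end{definition}

For instance, $G$ is sealed if $\PP^z(\tau_\oG=0)=1$ for all $z\in\partial G$. For planar Brownian motion, a disc with a slit is regular but not sealed.

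For a non-empty closed set $K\subset Q$ and $m\in\mathbb N$, let $V_K:=\min\{1,\dist(\cdot,K)\}$. The operator $L-mV_K$ generates the Feller semigroup
\[
T_t^{K,m}\ffi(x)=\E^x\Big[e^{-m\int_0^tV_K(\xi_r)\,dr}\ffi(\xi_t)\Big].
\]
The family $F^{K,m}(t):=e^{-tmV_K}F(t)$ is Chernoff equivalent to it, with the same $w$ and $D$ as for $F$. For fixed $0\le\ffi\in Y$ and $t^*>0$ we write
\begin{align*}
a(K,m)&:=\sup\{T_t^{K,m}\ffi(z):\ t\le t^*,\ z\notin G\},\\
b(K,m,h)&:=\max_{kh\le t^*}\|F^{K,m}(h)^k\ffi-T^{K,m}_{kh}\ffi\|,\\
\omega(S)&:=\sup\{T_t^o\ffi(x):\ t\le t^*,\ x\notin S\},\qquad S\subset Q .
\end{align*}
By Theorem~\ref{thm:Chernoff}, $b(K,m,h)\to0$ as $h\to0$. If $G$ is a Feller set, then $\{T^o_t\ffi:t\le t^*\}$ is compact in $C_0(G)$. Hence, for every family of cut-offs,
\begin{equation}\label{eq:omega}
\omega(\{\phi_h=1\})\to0\quad\text{as }h\to0 .
\end{equation}

\begin{lemma}\label{le:pen}
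Let either $K$ be a non-empty compact subset of $G$, or $G$ be sealed and $K=\oG$.

{\rm(i)} We have $a(K,m)\to0$ as $m\to\infty$, and for $t\le t^*$, $x\in Q$
\begin{equation}\label{eq:sandwich}
\E^x[\ffi(\xi_t);\,t<\tau_G\wedge\tau_K]\le T_t^{K,m}\ffi(x)\le T_t^o\ffi(x)+a(K,m).
\end{equation}

{\rm(ii)} If $G$ is a Feller set and $\phi_h=0$ outside $K$, then
\begin{equation}\label{eq:key}
\max_{kh\le t^*}\|F_o(h)^k\ffi-T^o_{kh}\ffi\|\le3e^{wt^*}\big(a(K,m)+b(K,m,h)+\omega(\{\phi_h=1\})\big).
\end{equation}
\end{lemma}

\begin{proof}
(i) As $m\to\infty$, the function $T_t^{K,m}\ffi(z)$ decreases to $\E^z[\ffi(\xi_t);\,t\le\tau_K]$. This limit is zero for $z\notin G$. Indeed, if $z\notin K$, then $\tau_K=0$ and $\ffi(z)=0$. Otherwise $K=\oG$ and $z\in\partial G$, and then $\xi_t\notin G$ for all $t\le\tau_\oG$, by \eqref{eq:exit} and because $G$ is sealed. The functions $(t,z)\mapsto T_t^{K,m}\ffi(z)$ are continuous on the compact set $[0,t^*]\times((Q\cup\{\dagger\})\setminus G)$. So $a(K,m)\to0$ by Dini's theorem.

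The first inequality in \eqref{eq:sandwich} holds since the exponential weight equals one on $\{t<\tau_K\}$. The second follows from the strong Markov property, which gives
\[
T_t^{K,m}\ffi(x)\le T^o_t\ffi(x)+\E^x\big[T^{K,m}_{t-\tau_G}\ffi(\xi_{\tau_G});\,\tau_G\le t\big].
\]

(ii) The point $\xi_{\tau_K}$ lies in the closure of the complement of $K$, and the functions $T^o_r\ffi$ are continuous. Therefore
\[
\E^x[\ffi(\xi_t);\,\tau_K\le t<\tau_G]\le\E^x\big[T^o_{t-\tau_K}\ffi(\xi_{\tau_K});\,\tau_K\le t\big]\le\omega(K)\le\omega(\{\phi_h=1\}).
\]
Let $\rho$ be the sum of the three terms in brackets in \eqref{eq:key}, and let $P:=F^{K,m}(h)$. The last display and \eqref{eq:sandwich} yield $\|P^k\ffi-T^o_{kh}\ffi\|\le\rho$ for $kh\le t^*$. In particular, $|P^k\ffi|\le2\rho$ on $\{\phi_h<1\}$. Since $V_K=0$ wherever $\phi_h\neq0$, we have $F_o(h)=\phi_hP$. Lemma~\ref{le:cut} gives $\|F_o(h)^k\ffi-P^k\ffi\|\le2e^{wt^*}\rho$, and \eqref{eq:key} follows.
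\end{proof}

\begin{theorem}\label{thm:main}
Let $(T_t)_{t\ge0}$ be a Feller semigroup, $F$ be Chernoff equivalent to it, and $G$ be open. There exist compact sets $K_t\subset G$, $t>0$, whose interiors increase to $G$ as $t\downarrow0$, such that the following holds for every family of cut-offs with $\phi_t=0$ outside $K_t$.
\begin{enumerate}
\item[(i)] If $G$ is a Feller set, then formula \eqref{eq:C} is valid.
\item[(ii)] If $G$ is arbitrary and all $F(t)$ are positive, then $[F_o(t/n)]^n\ffi(x)\to T_t^o\ffi(x)$ for all $\ffi\in Y$, $t\ge0$ and $x\in G$.
\end{enumerate}
\end{theorem}

Cut-offs of this kind exist. One may take $\phi_t=1_{K_t}$, or continuous functions, or smooth functions if $Q=\Rd$.

\begin{proof}
Choose non-empty compact sets $K^j\subset\inter K^{j+1}$ with union $G$. Choose functions $0\le\ffi_i\in C_c(G)$ which are dense in the positive cone of $Y$. By Lemma~\ref{le:pen}(i), there is $m_j$ such that $a(K^j,m_j)\le1/j$ for $t^*=j$ and each of the functions $\ffi_1,\dots,\ffi_j$. Next choose $h_j$, strictly decreasing to zero, such that $b(K^j,m_j,h)\le1/j$ for the same data and all $h\le h_j$. Put $K_h:=K^j$ for $h_{j+1}<h\le h_j$, and $K_h:=K^1$ for $h>h_1$.

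(i) Fix $\ffi=\ffi_i$ and $t^*$. For $j\ge\max\{i,t^*\}$ and $h_{j+1}<h\le h_j$, the left-hand side of \eqref{eq:key} is at most $3e^{wt^*}(2/j+\omega(\{\phi_h=1\}))$. By \eqref{eq:omega}, this tends to zero with $h$, and \eqref{eq:C} follows.

(ii) It suffices to consider $\ffi=\ffi_i$ and $t>0$. Let $h:=t/n\in(h_{j+1},h_j]$ with $j\ge\max\{i,t\}$. By positivity and \eqref{eq:sandwich},
\[
F_o(h)^n\ffi\le F^{K^j,m_j}(h)^n\ffi\le T^o_t\ffi+2/j .
\]
For the lower bound, fix $l$ with $\supp\ffi\subset K:=K^l$, and let $G':=\inter K^{l+1}$. Let $a'(K,m)$ be defined as $a(K,m)$, with $G'$ in place of $G$ and $t^*=t$. For large $n$ we have $\phi_h=1$ on $G'$. With $P:=F^{K,m}(h)$, positivity and Lemma~\ref{le:cut} give
\[
F_o(h)^n\ffi\ge(\phi_hP)^n\ffi\ge P^n\ffi-e^{wt}\big(a'(K,m)+b(K,m,h)\big).
\]
Let $n\to\infty$ and then $m\to\infty$. By Lemma~\ref{le:pen}(i), applied to $G'$,
\[
\liminf_{n\to\infty}[F_o(t/n)]^n\ffi(x)\ge\E^x[\ffi(\xi_t);\,t<\tau_{K^l}].
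\]
By quasi-left-continuity, $\tau_{K^l}\uparrow\tau_G$ almost surely. So the right-hand side tends to $T^o_t\ffi(x)$ as $l\to\infty$.
\end{proof}

Lemma~\ref{le:cut} also applies to the original scheme of \cite{Butko}. By an \emph{extension operator} we mean a linear contraction $\Ext:Y\to X$ with $\Ext\ffi=\ffi$ on $G$. The next statement shows that the conditions $D_o\subset C_b^2(G)$ and $s(t)=o(t)$ are not needed for the convergence in \cite[Thm.~3.1]{Butko}.

\begin{proposition}
Let $G$ be a Feller set, $D_o$ be a core for $L_o$, and $\Ext$ be an extension operator with $\Ext(D_o)\subset D$ and $L\Ext\ffi=L_o\ffi$ on $G$ for $\ffi\in D_o$. Then, for every family of cut-offs, \eqref{eq:C} holds with $\phi_tF(t)\Ext$ in place of $F_o(t)$.
\end{proposition}

\begin{proof}
The operators $P_h\ffi:=(F(h)\Ext\ffi)|_G$ act on the bounded Borel functions on $G$. They satisfy the hypotheses of Theorem~\ref{thm:Chernoff} with respect to $(T^o_t)_{t\ge0}$ and $D_o$. So $\max_{kh\le t^*}\|P_h^k\ffi-T^o_{kh}\ffi\|\to0$. Now apply Lemma~\ref{le:cut} and \eqref{eq:omega}.
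\end{proof}

\begin{remark}
Our results concern the limit formula \eqref{eq:C}; we do not claim that $F_o'(0)=L_o$ on a core. If this property is wanted, take cut-offs $\phi_t\in Y$ for which \eqref{eq:C} holds, and a sequence $(g_i)$ which is dense in $\Dom(L_o)$ in the graph norm. Choose $n=n(t)$ such that $\|[F_o(t/n)]^{n}g_i-T^o_tg_i\|\le t^2$ for $i\le1/t$. Then the family $[F_o(t/n(t))]^{n(t)}$ is Chernoff equivalent to $(T^o_t)_{t\ge0}$.
\end{remark}

\subsection{Cut-offs which do not depend on the approximating family}

The sets $K_t$ in Theorem~\ref{thm:main} depend on $F$. This dependence can be removed precisely for sealed sets.

\begin{theorem}\label{thm:criterion}
For a Feller semigroup $(T_t)_{t\ge0}$ and an open set $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is sealed.
\item[(b)] $G$ is a Feller set, and \eqref{eq:C} holds for every family of cut-offs and every $F$ which is Chernoff equivalent to $(T_t)_{t\ge0}$.
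\item[(c)] $G$ is a Feller set, and there is one family of cut-offs such that \eqref{eq:C} holds for every family $F$ of positive contractions which is Chernoff equivalent to $(T_t)_{t\ge0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). For $K=\oG$ the left-hand side of \eqref{eq:sandwich} is $T^o_t\ffi(x)$. Thus $T_t^{\oG,m}\ffi\to T_t^o\ffi$ uniformly on $[0,t^*]\times Q$, and so $G$ is a Feller set. Every cut-off vanishes outside $\oG$. Let $h\to0$ and then $m\to\infty$ in \eqref{eq:key}.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Fix $z\in\partial G$ and define finite measures on $Q$ by
\[
\nu(g):=\E^z\int_0^{\tau_\oG}e^{-t}g(\xi_t)\,dt,\qquad \beta(g):=\E^z\big[e^{-\tau_\oG}g(\xi_{\tau_\oG})\big].
\]
The measure $\nu$ is concentrated on $\oG$, and $\beta(G)=0$ by \eqref{eq:exit}. Dynkin's formula reads
\begin{equation}\label{eq:Dynkin}
\nu(v-Lv)=v(z)-\beta(v),\qquad v\in\Dom(L).
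\end{equation}
A right-continuous path which visits $G$ before $\tau_\oG$ spends a positive time in $G$ before $\tau_\oG$. So it suffices to prove $\nu(G)=0$. To this end we build a family $F$ in which $\nu$ is replaced by a measure on finitely many points of $G$, where the cut-offs have no effect.

\emph{Step 1: two auxiliary operators.} Let $H\subset Q$ be compact and $\rho>0$. Cover $H$ by finitely many non-empty relatively compact open sets of diameter less than $\rho$. Choose a point in each of them, and choose it in $G$ whenever the set meets $\oG$. Take a subordinate partition of unity on $H$, and add up the functions which belong to the same point. We obtain a finite set $I$ and functions $0\le\psi_y\in C_c(Q)$, $y\in I$, vanishing outside the ball $B(y,\rho)$, such that $\Psi:=\sum_y\psi_y$ satisfies $1_H\le\Psi\le1$ and
\[
I':=\{y\in I:\nu(\psi_y)>0\}\subset G .
\]
Take functions $\chi_y\in C_c(Q)$, $y\in I'$, with disjoint supports contained in $B(y,\rho)$ and $0\le\chi_y\le1=\chi_y(y)$. Define positive contractions on $X$ by
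\[
Sg:=\sum_{y\in I}g(y)\psi_y,\qquad Ug:=\Big(1-\sum_{y\in I'}\chi_y\Big)g+\sum_{y\in I'}\frac{\nu(g\psi_y)}{\nu(\psi_y)}\,\chi_y .
\]
The measure $g\mapsto\nu(Sg)$ is concentrated on $I'$. Also $\nu(SUg)=\nu(\Psi g)$, whence
\begin{equation}\label{eq:SU}
|\nu(SUg)-\nu(g)|\le\nu(Q\setminus H)\,\|g\| .
\end{equation}
Each $g\in X$ is uniformly continuous. If $\varpi$ is its modulus of continuity, then $\|Sg-g\|\le\varpi(\rho)+\sup_{Q\setminus H}|g|$ and $\|Ug-g\|\le\varpi(2\rho)$.

\emph{Step 2: the family $F$.} Let $(g_i)$ be dense in $\Dom(L)$ in the graph norm. For each $j$, perform Step~1 with $H_j$ so large and $\rho_j$ so small that
\[
\nu(Q\setminus H_j)\le j^{-2},\quad \|S_jg_i-g_i\|\le j^{-2},\quad\|(U_j-\Id)T_{1/j}g_i\|\le j^{-2}\qquad(i\le j).
\]
Then $S_j\to\Id$ strongly on $X$. The operators $L_j:=j(U_jT_{1/j}S_j-\Id)$ satisfy $L_jg_i\to Lg_i$ for every $i$. Let $\phi_t$ be the cut-offs from (c). Choose $h_j\le1/j$, strictly decreasing, such that $\phi_h=1$ on $I'_j$ for $h\le h_j$. Put
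\[
F(h):=\Id+hL_j=(1-hj)\Id+hj\,U_jT_{1/j}S_j,\qquad h_{j+1}<h\le h_j,
\]
and $F(h):=\Id$ for all other $h$. This is a family of positive contractions, and it is Chernoff equivalent to $(T_t)_{t\ge0}$ with $D=\operatorname{span}\{g_i\}$. So \eqref{eq:C} holds for it.

\emph{Step 3: passage to the limit.} For $\ffi\in Y$ put
\[
u:=\int_0^\infty e^{-t}T^o_t\ffi\,dt\in Y,\qquad u_h:=h\sum_{k\ge0}(1+h)^{-k-1}F_o(h)^k\ffi .
\]
Write the sum as an integral over $t$, with $k=\lfloor t/h\rfloor$. Then \eqref{eq:C} and dominated convergence give $\|u_h-u\|\to0$ as $h\to0$. Moreover, $\|u_h\|\le\|\ffi\|$ and $(1+h)u_h=h\ffi+\phi_hF(h)u_h$. For $h=h_j$ this means that $\ffi=u_h-L_ju_h$ on $I_j'$. Put
\[
f_j:=S_ju_{h_j}\in X,\qquad v_j:=j\int_0^{1/j}T_rf_j\,dr\in\Dom(L),
\]
so that $Lv_j=j(T_{1/j}f_j-f_j)$. Integrate the identity on $I'_j$ against the measure $\nu(S_j\,\cdot\,)$, and use \eqref{eq:SU} and \eqref{eq:Dynkin}:
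\begin{align*}
\nu(S_j\ffi)&=\nu(f_j)-j\big(\nu(S_jU_jT_{1/j}f_j)-\nu(f_j)\big)=\nu(f_j-Lv_j)+O(1/j)\\
&=\nu(f_j-v_j)+v_j(z)-\beta(v_j)+O(1/j).
\end{align*}
Both $f_j$ and $v_j$ converge uniformly to $u$, which vanishes outside $G$. Hence $\nu(\ffi)=u(z)-\beta(u)=0$. Since $\ffi\in Y$ is arbitrary, $\nu(G)=0$.
\end{proof}

\section{Explicit cut-offs and Feynman formulae}\label{sec:explicit}

From now on $Q=\Rd$ and $G\neq\Rd$. We write $\delta(x):=\dist(x,\Rd\setminus G)$ and $G_s:=\{\delta>s\}$. The letters $c,c',c_1,\dots$ denote positive constants.

\subsection{Undetected exits}
Let $G$ be a Feller set, $F$ be positive and $0\le\ffi\in Y$. Any cut-offs $\phi_t$ dominate the cut-offs $\phi_t1_{K_t}$, to which Theorem~\ref{thm:main}(i) applies. Hence $[F_o(t/n)]^n\ffi\ge T^o_t\ffi-o(1)$ uniformly on $[0,t^*]\times G$. To prove \eqref{eq:C}, it therefore suffices to show that
\begin{equation}\label{eq:upper}
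F_o(h)^n\ffi\le T^o_{nh}\ffi+o(1)\quad\text{as $h\to0$, uniformly in $x\in G$ and $nh\le t^*$.}
\end{equation}
The excess comes from paths which leave $G$ and return unnoticed by the scheme. We estimate it in terms of
\[
\eps(\vartheta):=\sup\{T_rT_u^o\ffi(z):\ z\notin G,\ r\le\vartheta,\ u\le t^*\}.
\]
Since $T^o_u\ffi(z)=0$ for $z\notin G$ and $\{T^o_u\ffi:u\le t^*\}$ is compact in $X$, we have $\eps(\vartheta)\to0$ as $\vartheta\to0$. The next lemma itself holds for any open set $G$.

\begin{lemma}\label{le:detect}
Let $(\xi_t)_{t\ge0}$ be strong Markov with respect to a filtration $(\F_t)_{t\ge0}$ which satisfies the usual conditions. Let $\kappa$ be a stopping time, $\vartheta>0$ and $p\in(0,1]$. Assume that, for each stopping time $\sigma$,
\[
\PP^x(\kappa\le\sigma+\vartheta\mid\F_\sigma)\ge p\quad\text{a.s.\ on }\{\sigma<\infty,\ \xi_\sigma\notin G\}.
\]
Then $\E^x[\ffi(\xi_t);\,\tau_G\le t\le\kappa]\le\eps(\vartheta)/p$ for $t\le t^*$.
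\end{lemma}

\begin{proof}
Put $\sigma_1:=\tau_G$ and $\sigma_{i+1}:=\inf\{r\ge\sigma_i+\vartheta:\xi_r\notin G\}$. Then $\xi_{\sigma_i}\notin G$ if $\sigma_i<\infty$, and induction gives $\PP^x(\sigma_i<\kappa)\le(1-p)^{i-1}$. If $\tau_G\le t\le\kappa$ and $\ffi(\xi_t)\ne0$, then $\sigma_i<t<\sigma_{i+1}$ for exactly one $i$, and $\sigma_i<\kappa$ for this $i$. On $\{\sigma_i<t\}$ we have, with $r:=\min\{\vartheta,t-\sigma_i\}$,
\[
\E^x\big[\ffi(\xi_t)1_{\{t<\sigma_{i+1}\}}\mid\F_{\sigma_i}\big]=T_rT^o_{t-\sigma_i-r}\ffi(\xi_{\sigma_i})\le\eps(\vartheta).
\]
So the expectation in question is at most $\eps(\vartheta)\sum_{i\ge1}(1-p)^{i-1}$.
\end{proof}

\subsection{The optimal width of the layer for stable processes}
In this and the next Subsection, $L=-(-\Delta)^{\alpha/2}$ with $0<\alpha\le2$, and $F(t)=T_t$. We use the following classical facts, see, e.g., \cite{Sato}. The process is doubly Feller. Its density $p_t(y)=t^{-d/\alpha}p_1(t^{-1/\alpha}y)$ is continuous, strictly positive and radially decreasing. Hence
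\begin{equation}\label{eq:density}
p_t(y)\le c\min\{t^{-d/\alpha},|y|^{-d}\},\qquad \PP^0(|\xi_t|\le\rho)\asymp\min\{1,\rho^dt^{-d/\alpha}\}.
\end{equation}
Points are polar if $\alpha\le d$. If $\alpha>d=1$, each point is regular for itself.

Let $s:(0,\infty)\to(0,\infty)$ satisfy $s(t)\to0$ as $t\to0$. Consider the condition
\begin{equation}\label{eq:W}
\begin{cases}
\liminf_{t\to0}s(t)^\alpha/t>0,&\text{if }\alpha<d,\\
\liminf_{t\to0}s(t)^\alpha\log(1/s(t))/t>0,&\text{if }\alpha=d,\\
\lim_{t\to0}s(t)/t=\infty,&\text{if }\alpha>d=1 .
\end{cases}
\end{equation}
Its necessity will be derived from the next lemma. There $\Gamma^s:=\{\dist(\cdot,\Gamma)\le s\}$, and $|\cdot|$ also denotes Lebesgue measure.

\begin{lemma}\label{le:Cantor}
Let $\alpha\le d$ and let \eqref{eq:W} fail. Then there are a sequence $h_j\to0$ and a non-empty compact null set $\Gamma_1\subset[0,1]$ such that the Cartesian power $\Gamma:=\Gamma_1\times\dots\times\Gamma_1\subset\Rd$ satisfies $|\Gamma^{s(h_j)}|/h_j\to0$ and
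\[
\PP^z\big(\inf\{t>0:\xi_t\in\Gamma\}=0\big)=1\qquad\text{for all }z\in\Gamma .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Put $\Lambda_m:=\sum_{i=0}^m2^{i(d-\alpha)}$. Then $\Lambda_m\to\infty$ and $\Lambda_m2^{-dm}\to0$. Define $m(h)$ by $2^{-m(h)-1}<s(h)\le2^{-m(h)}$. The failure of \eqref{eq:W} means that $\liminf_{h\to0}\Lambda_{m(h)}2^{-dm(h)}/h=0$.

We construct integers $0=m_0<l_1<m_1<l_2<\cdots$, and we write
\[
J:=\mathbb N\cap\bigcup_{j\ge1}(m_{j-1},l_j],\qquad N_m:=2^{d\,\#(J\cap[1,m])}.
\]
Suppose that the construction has reached $m_{j-1}$. Choose $h_j<1/j$ such that $m_j:=m(h_j)$ satisfies
\[
\Lambda_{m_j}2^{-dm_j}\le4^{-j}h_j,\qquad N_{m_{j-1}}<2^j\Lambda_{m_j}\le N_{m_{j-1}}2^{d(m_j-m_{j-1}-1)} .
\]
Let $l_j$ be the least integer with $N_{m_{j-1}}2^{d(l_j-m_{j-1})}\ge2^j\Lambda_{m_j}$. Then $m_{j-1}<l_j<m_j$ and
\begin{equation}\label{eq:N}
2^j\Lambda_{m_j}\le N_{l_j}=N_{m_j}\le2^{j+d}\Lambda_{m_j}.
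\end{equation}
Let $\Gamma:=\{\sum_{i\in J}2^{-i}e_i:\ e_i\in\{0,1\}^d\}$. This is the Cartesian power of a compact set $\Gamma_1\subset[0,1]$, and it is covered by $N_m$ cubes of side $2^{-m}$. Hence
\[
|\Gamma^{s(h_j)}|\le3^dN_{m_j}2^{-dm_j}\le6^d2^{-j}h_j .
\]
In particular, $\Gamma$ and $\Gamma_1$ are null sets.

\emph{Step 2: a measure with bounded potential.} Let $\lambda$ be the law of $\sum_{i\in J}2^{-i}e_i$ for independent uniformly distributed $e_i$. Let $\overline B$ denote closed balls. For $x\in\Rd$, $z\in\Gamma$ and $m\ge0$,
\[
\lambda(\overline B(x,2^{-m}))\le4^d/N_m,\qquad\lambda(\overline B(z,\sqrt d\,2^{-m}))\ge1/N_m .
\]
So $\lambda$ has no atoms, and there is $c_d\ge1$ with
\begin{equation}\label{eq:hom}
\lambda(\overline B(x,r))\le c_d\,\lambda(\overline B(z,r))\qquad\text{for all }x\in\Rd,\ z\in\Gamma,\ r>0 .
\end{equation}
The kernel $u(y):=\int_0^\infty e^{-t}p_t(y)\,dt$ is radially decreasing and lower semicontinuous. By \eqref{eq:density}, $u(y)\le c\Lambda_m$ for $|y|\ge2^{-m-1}$. Therefore $u*\lambda\le c'\sum_{m\ge0}a_m$, where $a_m:=2^{m(d-\alpha)}/N_m$. By \eqref{eq:N},
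\[
a_m\le2^{1-j}2^{-\alpha(m-m_{j-1})}\ \text{ for }m_{j-1}<m\le l_j,\qquad\sum_{l_j<m\le m_j}a_m\le2^{-j}.
\]
Thus $u*\lambda$ is bounded.

\emph{Step 3: regularity.} Fix $z\in\Gamma$ and write $\sigma_H:=\inf\{t>0:\xi_t\in H\}$. If a finite measure $\lambda'$ with bounded potential is carried by a compact set $H\not\ni z$, then
\begin{equation}\label{eq:hit}
u*\lambda'(z)\le\|u*\lambda'\|\ \E^ze^{-\sigma_H}.
\end{equation}
Indeed, let $g_r$ be a mollification of $\lambda'$ with support in $H^r$. The strong Markov property gives
\[
u*g_r(z)=\E^z\int_0^\infty e^{-t}g_r(\xi_t)\,dt\le\|u*\lambda'\|\ \E^ze^{-\sigma_{H^r}} .
\]
As $r\downarrow0$, we have $\sigma_{H^r}\uparrow\sigma_H$ by quasi-left-continuity, and $\liminf u*g_r(z)\ge u*\lambda'(z)$ by lower semicontinuity. This proves \eqref{eq:hit}.

Let $\lambda_\rho$ be the restriction of $\lambda$ to $H_\rho:=\Gamma\cap\overline B(z,\rho)$. For our fixed $z$, inequality \eqref{eq:hom} remains true for $\lambda_\rho$. As $u$ is radially decreasing, it follows that
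\[
0<\|u*\lambda_\rho\|\le c_d\,u*\lambda_\rho(z)<\infty .
\]
Apply \eqref{eq:hit} to the restriction of $\lambda_\rho$ to $\{|y-z|\ge\rho'\}$, and let $\rho'\to0$. We get $\E^z\exp(-\sigma_{H_\rho})\ge1/c_d$. As $\rho\downarrow0$, the times $\sigma_{H_\rho}$ increase to a limit $\sigma$ with $\E^ze^{-\sigma}\ge1/c_d$. By quasi-left-continuity, $\xi_\sigma=z$ on $\{\sigma<\infty\}$. Since points are polar, $\sigma\in\{0,\infty\}$ almost surely. Hence $\PP^z(\sigma_\Gamma=0)\ge\PP^z(\sigma=0)>0$, and Blumenthal's zero-one law completes the proof.
\end{proof}

\begin{theorem}\label{thm:width}
Let $d\ge1$, $0<\alpha\le2$, $L=-(-\Delta)^{\alpha/2}$ and $F(t)=T_t$.
\begin{enumerate}
\item[(i)] If \eqref{eq:W} holds, then \eqref{eq:C} is valid for every Feller set $G$ and every family of cut-offs with $\phi_t=0$ outside $G_{s(t)}$.
\item[(ii)] If \eqref{eq:W} fails, there is a bounded regular open set $G$, connected if $d\ge2$, such that \eqref{eq:C} fails for every family of cut-offs with $\phi_t=1$ on $G_{s(t)}$. It also fails with $\phi_tT_t\Ext$ in place of $F_o(t)$, for every extension operator $\Ext$.
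\end{enumerate}
In particular, the cut-offs $1_{G_{s(t)}}$ serve all bounded regular open sets if and only if \eqref{eq:W} holds.
\end{theorem}

\begin{proof}
For a step $h$, write $s:=s(h)$, and let $\kappa$ be the first of the times $kh$, $k\ge0$, with $\xi_{kh}\notin G_s$.

(i) For $0\le\ffi\in Y$ and $t=nh$,
\begin{equation}\label{eq:split}
F_o(h)^n\ffi(x)\le\E^x[\ffi(\xi_t);\,t\le\kappa]\le T^o_t\ffi(x)+\E^x[\ffi(\xi_t);\,\tau_G\le t\le\kappa].
\end{equation}
Fix $\vartheta>0$. For $h\le\vartheta$ put $\ell:=\lfloor\vartheta/h\rfloor$ and $\gamma:=\sum_{k=1}^\ell\min\{1,s^d(kh)^{-d/\alpha}\}$. For $r\in[0,h)$, let $R$ be the number of $k\in\{1,\dots,\ell\}$ with $|\xi_{r+kh}|\le s$. By \eqref{eq:density} and the Markov property at the first such $k$,
\[
c\gamma\le\E^0R\le\PP^0(R\ge1)\Big(1+\sum_{k=1}^\ell\PP^0(|\xi_{kh}|\le2s)\Big)\le\PP^0(R\ge1)(1+c'\gamma).
\]
No point within distance $s$ of $\xi_\sigma\notin G$ belongs to $G_s$. Take for $r$ the time from $\sigma$ to the next grid point. We see that Lemma~\ref{le:detect} applies with $2\vartheta$ in place of $\vartheta$ and $p=c_1\min\{1,\gamma\}$, where $c_1$ depends only on $d$ and $\alpha$.

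We claim that $\liminf_{h\to0}\gamma\ge\gamma_0$ for some $\gamma_0\in(0,1]$ independent of $\vartheta$. If $s^\alpha\ge h$, then $\gamma\ge1$. Otherwise $\gamma=(s^\alpha/h)^{d/\alpha}\sum_{k\le\ell}k^{-d/\alpha}$. For $\alpha<d$, the first term of this sum suffices. For $\alpha=d$, condition \eqref{eq:W} forces $s\ge h^2$ for small $h$, and so
\[
\gamma\ge\frac{s^d}h\log\frac\vartheta h\ge\frac{s^d\log(1/s)}{h}\cdot\frac{\log(\vartheta/h)}{2\log(1/h)} .
\]
For $\alpha>d=1$, we have $\gamma\ge(s/h)(\vartheta/2)^{1-1/\alpha}$, which tends to infinity. The claim is proved. Hence, for small $h$, the last term in \eqref{eq:split} is at most $2\eps(2\vartheta)/(c_1\gamma_0)$. Since $\vartheta$ is arbitrary, \eqref{eq:upper} follows.

(ii) If $\alpha\le d$, take $\Gamma$ and $h_j$ from Lemma~\ref{le:Cantor}. If $\alpha>d=1$, take $\Gamma:=\{0\}$ and a sequence $h_j\to0$ for which $s(h_j)/h_j$ is bounded. The set $G:=B(0,\sqrt d+3)\setminus\Gamma$ is regular. For $d\ge2$ it is connected: a point of $[0,1]^d\setminus\Gamma$ has a coordinate outside $\Gamma_1$, and one can leave the cube within $G$ by changing another coordinate. For $x\in G$ put
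\[
\theta(t,x):=\limsup_{j\to\infty}\sum_{0\le k\le t/h_j}\PP^x\big(\xi_{kh_j}\in\Gamma^{s(h_j)}\big).
\]
The term with $k=0$ vanishes for large $j$. If $\alpha\le d$, the bound $p_r(y)\le c|y|^{-d}$ and Lemma~\ref{le:Cantor} give $\theta(t,x)=0$. If $\alpha>d=1$, the bound $p_r\le cr^{-1/\alpha}$ gives $\theta(t,x)\le c't^{1-1/\alpha}$. So we can fix $t>0$ with
\[
\sup_{x\in G}\theta(t,x)<\tfrac18,\qquad\PP^0\Big(\sup_{r\le t}|\xi_r|\ge1\Big)<\tfrac18 .
\]
Fix $z\in\Gamma$. Since $|\Gamma|=0$, there is $\ffi\in Y$ with $0\le\ffi\le1$ and $T_t\ffi(z)>3/4$. Let $x\in G$, $|x-z|<1$, $h=h_j$ and $n=\lfloor t/h\rfloor$. Then $\PP^x(\kappa\le nh)\le1/4$ for large $j$.

Let $\Ext$ be any extension operator, possibly the extension by zero. The functions $w_k:=\Ext(\phi_hT_h\Ext)^k\ffi$ satisfy $|w_k|\le1$, $w_0=\ffi$ on $G$, and $w_{k+1}=T_hw_k$ on $G_s$. So the sequence $w_{n-k}(\xi_{kh})$, $0\le k\le n$, stopped at time $\kappa$, is a martingale, and
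\[
w_n(x)\ge T_{nh}\ffi(x)-2\PP^x(\kappa\le nh)\ge T_{nh}\ffi(x)-\tfrac12 .
\]
If the approximation were valid, we would get $T^o_t\ffi(x)\ge T_t\ffi(x)-1/2$. As $x\to z$, the left-hand side tends to zero, whereas the right-hand side has a limit greater than $1/4$. This is a contradiction.
\end{proof}

\subsection{Feynman formula for the fractional Laplacian}
We say that $G$ satisfies the \emph{exterior cone condition} if each $z\in\partial G$ is the vertex of an open truncated cone disjoint from $G$, and hence from $\oG$. Then $\liminf_{t\to0}\PP^z(\xi_t\notin\oG)>0$ by scaling. So $\PP^z(\tau_\oG=0)=1$ by Blumenthal's law, and $G$ is sealed.

If $G$ is a bounded $C^{1,1}$ domain, let $\ffi_1\in Y$ be the positive principal eigenfunction, $T^o_t\ffi_1=e^{-\lambda_1t}\ffi_1$. It is known that
\begin{equation}\label{eq:decay}
\E^x\tau_G\asymp\ffi_1(x)\asymp\delta(x)^{\alpha/2},\qquad x\in G .
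\end{equation}
This is classical for $\alpha=2$, and follows from \cite[Thm.~1.1]{CKS} for $\alpha<2$.

\begin{proposition}\label{prop:stable}
Let $G$ satisfy the exterior cone condition and $\ffi\in Y$. Then
\begin{equation}\label{eq:FFstable}
T_t^o\ffi(x_0)=\lim_{n\to\infty}\int_{G^n}\ffi(x_n)\prod_{k=1}^np_{t/n}(x_k-x_{k-1})\,dx_1\cdots dx_n
\end{equation}
uniformly in $x_0\in G$ and $t\in(0,t^*]$. If $G$ is a bounded $C^{1,1}$ domain and $\ffi\in\Dom(L_o)$, the supremum norm of the error is at most $c\|L_o\ffi\|\sqrt{t/n}$ for all $t$ and $n$, where $c=c(G,\alpha)$. For $\ffi=\ffi_1$ and fixed $t>0$, the order $n^{-1/2}$ is exact.
\end{proposition}

\begin{proof}
The integral equals $[F_o(t/n)]^n\ffi(x_0)$ for $\phi_t=1_G$. So \eqref{eq:FFstable} follows from Theorem~\ref{thm:criterion}.

Let $G$ be a bounded $C^{1,1}$ domain and $h=t/n$. Let $\kappa$ be the first time $kh$ with $\xi_{kh}\notin G$. The error equals $\E^{x_0}[\ffi(\xi_t);\,\tau_G\le t\le\kappa]$. We have $|B(z,\rho)\setminus G|\ge c\rho^d$ for all $z\notin G$ and $\rho>0$. By scaling, there is $p>0$ with $\PP^z(\xi_r\notin G)\ge p$ for all $z\notin G$ and $r\ge0$. So Lemma~\ref{le:detect} applies to $|\ffi|$, with $\vartheta=h$.

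Put $g(x):=\E^x\tau_G$. From $\ffi=-\int_0^\infty T^o_uL_o\ffi\,du$ we get $|\ffi|\le\|L_o\ffi\|g$. Since $T^o_ug\le g\le c\delta^{\alpha/2}$, the quantity $\eps(h)$ for $|\ffi|$ satisfies
\[
\eps(h)\le c\|L_o\ffi\|\sup_{r\le h}\E^0|\xi_r|^{\alpha/2}=c'\|L_o\ffi\|\sqrt h .
\]
This is the upper bound.

For the lower bound, note that $F_o(h)^n\ffi_1\ge T_hT^o_{t-h}\ffi_1\ge e^{-\lambda_1t}T_h\ffi_1$ on $G$. Letting $x_0\to z\in\partial G$, we see that the norm of the error is at least $e^{-\lambda_1t}T_h\ffi_1(z)$. For small $\rho:=h^{1/\alpha}$, the ball $B(z,\rho)$ contains a ball of radius $\rho/4$ on which $\delta\ge\rho/4$. Hence $T_h\ffi_1(z)\ge c\sqrt h$ by \eqref{eq:decay}.
\end{proof}

For $\alpha=2$, the order $n^{-1/2}$ is the known one, cf.\ \cite{Gobet}.

\begin{remark}\label{rem:fails}
Let $\alpha<2$ and let $G$ be a bounded $C^{1,1}$ domain. As $|\ffi|\le c\|L_o\ffi\|\delta^{\alpha/2}$, the seminorm $\limsup_{x\to\partial G}|\ffi(x)|\delta(x)^{-\alpha/2}$ is continuous on $\Dom(L_o)$. It vanishes on $C^2_b(G)\cap\Dom(L_o)$, but not at $\ffi_1$. So $L_o$ has no core in $C^2_b(G)$, and \cite[Assumption~3.1]{Butko} does not hold.
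\end{remark}

\subsection{Feynman formula for diffusions with jumps}
We now take the operators of \cite[Subsection~3.2]{Butko}:
\begin{align*}
L\ffi(x)={}&-C(x)\ffi(x)-B(x)\cdot\nabla\ffi(x)+\tr(A(x)\Hess\ffi(x))\\
&+\int_{y\ne0}\Big(\ffi(x+y)-\ffi(x)-\frac{y\cdot\nabla\ffi(x)}{1+|y|^2}\Big)N(dy).
\end{align*}
The coefficients $A$, $B$, $C$ are bounded and continuous, $C\ge0$, and $A$ is symmetric and uniformly positive definite. The L\'evy measure $N$ is arbitrary. As in \cite{Butko}, the closure of $(L,C_c^\infty(\Rd))$ is assumed to generate a Feller semigroup.

Let $Z$ be the L\'evy process generated by the integral part of $L$, and let $\eta_t$ be the law of $Z_t$. Let $W$ be an independent Brownian motion. By \cite[Thm.~3.1]{BSS}, the positive contractions
\[
F(t)\ffi(x):=e^{-tC(x)}\,\E\,\ffi\big(x-tB(x)+\sqrt{2A(x)}\,W_t+Z_t\big)=\int_\Rd q_t(x,y)\ffi(y)\,dy
\]
form a family which is Chernoff equivalent to $(T_t)_{t\ge0}$. Their kernels are
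\[
q_t(x,y)=\frac{e^{-tC(x)}}{\sqrt{(4\pi t)^d\det A(x)}}\int_\Rd\exp\Big(-\frac{|A(x)^{-1/2}(y-x+tB(x)-z)|^2}{4t}\Big)\eta_t(dz).
\]

\begin{theorem}\label{thm:jump}
Assume one of the following.
\begin{enumerate}
\item[(i)] $G$ satisfies the exterior cone condition, and the cut-offs are arbitrary, for example $\phi_t=1_G$.
\item[(ii)] $A$ and $B$ are Lipschitz, $G$ is a bounded Feller set, and the cut-offs $\phi_t$ vanish outside $G_{c_0\sqrt t}$ for some $c_0>0$.
\end{enumerate}
Then, for each $\ffi\in Y$, uniformly in $x_0\in G$ and $t\in(0,t^*]$,
\[
T^o_t\ffi(x_0)=\lim_{n\to\infty}\int_{G^n}\ffi(x_n)\prod_{k=1}^n\phi_{t/n}(x_{k-1})\,q_{t/n}(x_{k-1},x_k)\,dx_1\cdots dx_n .
\]
\end{theorem}

\begin{proof}
The integral is $[F_o(t/n)]^n\ffi(x_0)$, so we have to prove \eqref{eq:C}.

(i) Fix $z\in\partial G$. For $\rho\in(0,1]$, let $L^\rho$ be the generator of the Feller process $(\xi_{\rho^2t}-z)/\rho$. For $g\in C_c^\infty(\Rd)$, the integral part of $L^\rho g$ is bounded by $c\int\min\{|y|^2,\rho\}\,N(dy)$, which tends to zero with $\rho$. Hence $L^\rho g\to\tr(A(z)\Hess g)$ uniformly. By the Trotter--Kato theorem, the law of $(\xi_{\rho^2}-z)/\rho$ under $\PP^z$ converges to a non-degenerate Gaussian law. This law charges every open cone, so $\liminf_{t\to0}\PP^z(\xi_t\notin\oG)>0$. By Blumenthal's law, $G$ is sealed, and Theorem~\ref{thm:criterion} applies.

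(ii) We verify \eqref{eq:upper} for $\ffi\ge0$. Let $\hat\xi$ solve
\[
d\hat\xi_t=-B(\hat\xi_t)\,dt+\sqrt{2A(\hat\xi_t)}\,dW_t+dZ_t,\qquad\hat\xi_0=x\in G .
\]
Since $C_c^\infty(\Rd)$ is a core, $\hat\xi$ is the Feller process with generator $L+C$. If $\hat\tau$ is its exit time from $G$, then
\[
T^o_t\ffi(x)=\E\Big[e^{-\int_0^tC(\hat\xi_r)dr}\ffi(\hat\xi_t);\,t<\hat\tau\Big].
\]
The analogue $\hat\eps$ of $\eps$ for $\hat\xi$ satisfies $\hat\eps(\vartheta)\le e^{(t^*+\vartheta)\|C\|}\eps(\vartheta)$, so it tends to zero with $\vartheta$.

Let $\zeta_0:=x$ and
\[
\zeta_{k+1}:=\zeta_k-hB(\zeta_k)+\sqrt{2A(\zeta_k)}\,(W_{(k+1)h}-W_{kh})+Z_{(k+1)h}-Z_{kh}.
\]
Then $F_o(h)^n\ffi(x)=\E\big[\ffi(\zeta_n)\prod_{k<n}\phi_h(\zeta_k)e^{-hC(\zeta_k)}\big]$. Splitting off the jumps of size greater than one, we get for all starting points
\begin{equation}\label{eq:incr}
\E\big[1\wedge|\hat\xi_r-\hat\xi_0|^2\big]+\E\big[1\wedge|Z_r|^2\big]\le c_1r .
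\end{equation}
In the difference $e_k:=\hat\xi_{kh}-\zeta_k$ the process $Z$ cancels. There remain a $dr$-integral and a $dW$-integral. On $[ih,(i+1)h)$, their integrands are bounded by $c(|e_i|+1\wedge|\hat\xi_r-\hat\xi_{ih}|)$. Doob's inequality, \eqref{eq:incr} and Gronwall's lemma give the usual estimate
\begin{equation}\label{eq:strong}
\E\max_{kh\le t^*}|e_k|^2\le c_2h .
\end{equation}

Fix $M>0$. Let $\kappa$ be the first time $kh$ at which $\zeta_k\notin G_{c_0\sqrt h}$ or $|e_k|>M\sqrt h$. We check the hypothesis of Lemma~\ref{le:detect} for $\hat\xi$, for small $h$ and $\vartheta=2h$. Let $z:=\hat\xi_\sigma\notin G$, and let $kh$ be the first grid time not earlier than $\sigma$. By \eqref{eq:incr}, we have $|\hat\xi_{kh}-z|\le\sqrt{2c_1h}$ with conditional probability at least $1/2$. On this event, either $\kappa\le kh$ or $|\zeta_k-z|\le(M+\sqrt{2c_1})\sqrt h$. In the latter case, the next increment of $Z$ has norm at most $\sqrt{2c_1h}$ with probability at least $1/2$. Given such an increment, uniform ellipticity yields $|\zeta_{k+1}-z|\le c_0\sqrt h$, and so $\kappa\le(k+1)h$, with a probability bounded below independently of $h$. Thus the hypothesis holds with some $p=p(M)>0$ which does not depend on $h$ or $x$.

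Let $t=nh\le t^*$. The function $\ffi$ is uniformly continuous, and $C$ is bounded and uniformly continuous on bounded sets. The laws of $\sup_{r\le t^*}|\hat\xi_r|$, $x\in G$, are tight. So \eqref{eq:incr} and \eqref{eq:strong} imply
\[
\E\Big|e^{-h\sum_{k<n}C(\zeta_k)}\ffi(\zeta_n)-e^{-\int_0^tC(\hat\xi_r)dr}\ffi(\hat\xi_t)\Big|\to0\quad\text{as }h\to0,
\]
uniformly in $x\in G$ and $t$. If $\prod_{k<n}\phi_h(\zeta_k)\neq0$, then either $t\le\kappa$ or $\max_{k<n}|e_k|>M\sqrt h$. Hence Lemma~\ref{le:detect} and \eqref{eq:strong} give
\[
F_o(h)^n\ffi(x)\le T^o_t\ffi(x)+\frac{\hat\eps(2h)}{p(M)}+\frac{c_2\|\ffi\|}{M^2}+o(1).
\]
Let $h\to0$ and then $M\to\infty$.
\end{proof}

\begin{remark}
With $\phi_t=1_G$, part (i) is the Feynman formula of \cite[Prop.~3.1]{Butko}. It is stated there under Assumption~3.1 and with locally uniform convergence in $x_0$. In part (ii), the order $\sqrt t$ cannot be lowered for $d\ge3$, by Theorem~\ref{thm:width}(ii) with $\alpha=2$. If the coefficients are merely continuous and the Feller set $G$ is not sealed, Theorem~\ref{thm:main} still applies, but we have no explicit width.
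\end{remark}

\section{Feynman formulae for time-fractional equations}\label{sec:frac}

Let $\mu\ne0$ be a finite Borel measure with compact support in $(0,1)$. Let $\mathcal D^\mu:=\int\frac{\partial^\beta}{\partial t^\beta}\,\mu(d\beta)$ be the corresponding mixture of Caputo derivatives. Let $(E^\mu_t)_{t\ge0}$ be the inverse of the subordinator with Laplace exponent $r\mapsto\int r^\beta\mu(d\beta)$, and let $p^\mu(t,\cdot)$ be the density of $E^\mu_t$, $t>0$. Markov's inequality gives
\begin{equation}\label{eq:tail}
\PP(E_t^\mu>R)\le e^{t-R\mu((0,1))}.
\end{equation}
If $G$ is a Feller set and $f_0\in\Dom(L_o)$, the function
\[
f(t,x):=\int_0^\infty T^o_\tau f_0(x)\,p^\mu(t,\tau)\,d\tau
\]
solves the problem $\mathcal D^\mu f=L_of$, $f(0)=f_0$ in $Y$; see \cite{HKU} and \cite[Prop.~4.1]{Butko}. The argument of \cite[Thm.~4.1]{Butko} transfers our results to this problem.

\begin{corollary}
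Let the assumptions of Theorem~\ref{thm:jump} hold. Alternatively, let $q_t(x,y):=p_t(y-x)$, and let $G$ and $\phi_t$ be as in Theorem~\ref{thm:width}{\rm(i)} or Proposition~\ref{prop:stable}. Let $\phi_t(x)$ be jointly Borel in $(t,x)$. Then
\[
f(t,x_0)=\lim_{n\to\infty}\int_0^\infty\!\!\int_{G^n}f_0(x_n)\prod_{k=1}^n\phi_{\tau/n}(x_{k-1})\,q_{\tau/n}(x_{k-1},x_k)\,dx_1\cdots dx_n\;p^\mu(t,\tau)\,d\tau
\]
uniformly in $x_0\in G$ and $t\in(0,t^*]$. For $L=-(-\Delta)^{\alpha/2}$, a bounded $C^{1,1}$ domain and $\phi_t=1_G$, the error is at most $c\|L_of_0\|\,n^{-1/2}\,\E\sqrt{E^\mu_t}$.
\end{corollary}

\begin{proof}
Put $e_n(\tau):=\|[F_o(\tau/n)]^nf_0-T^o_\tau f_0\|\le2\|f_0\|$. For each $R>0$, the error is at most
\[
\sup_{\tau\le R}e_n(\tau)+2\|f_0\|\,\PP(E^\mu_{t^*}>R).
\]
The first term tends to zero by \eqref{eq:C}, and the second is small for large $R$ by \eqref{eq:tail}. In the last case, Proposition~\ref{prop:stable} gives $e_n(\tau)\le c\|L_of_0\|\sqrt{\tau/n}$ for all $\tau$. We integrate this bound against $p^\mu(t,\tau)\,d\tau$; the integral is finite by \eqref{eq:tail}.
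\end{proof}

\end{document}
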